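\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Left unital triple systems in any characteristic]{Left unital generalized Jordan triple systems of any finite order and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over fields of characteristic not two or three, every left unital Kantor triple system is known to be given by $xyz=V_{x,\sigma(y)}(z)$, for a structurable algebra with an involutive automorphism $\sigma$. This description is shown to be valid over a commutative ring if and only if $3$ is invertible. In particular, it is valid in characteristic two. In characteristic three there are simple counterexamples, and the systems that admit the description are characterized. The automorphism $\sigma$, and the resulting description by a binary algebra, are then obtained for left unital generalized Jordan triple systems of any finite order $n$. In characteristic $p>0$ this is possible for all such systems exactly when $2p>3n+1$, or $p=2$ and $n\leq 2$.
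\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a module over a unital commutative ring $\Phi$, with a trilinear product $xyz$, and write
\[
L(x,y)z=xyz,\qquad K(x,y)z=xzy-yzx.
\]
Following \cite{Kantor72}, $U$ is a \emph{generalized Jordan triple system} if it satisfies the first of the identities
\begin{gather}
[L(u,v),L(x,y)]=L(uvx,y)-L(x,vuy),\label{eq:J}\\
K(K(u,v)x,y)=K(u,v)L(x,y)+L(y,x)K(u,v),\label{eq:K}
\end{gather}
and a \emph{Kantor triple system} if it satisfies both. A \emph{left unit} is an element $e$ with $L(e,e)=\id$.

In a unital algebra with involution $(A,\cdot,\bar{\ })$, put $(x,y,z)=(x\cdot y)\cdot z-x\cdot(y\cdot z)$ and
\[
V_{x,y}(z)=(x\cdot\bar y)\cdot z+(z\cdot\bar y)\cdot x-(z\cdot\bar x)\cdot y.
\]
The algebra is \emph{structurable} \cite{Allison78,AF93} if the triple product $V_{x,y}(z)$ satisfies \eqref{eq:J} and, in addition,
\begin{equation}\label{eq:skewalt}
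(x-\bar x,y,z)+(y,x-\bar x,z)=0.
\end{equation}

Over fields of characteristic not two or three, Faulkner \cite[Lemma 1.7]{Faulkner94} characterized the products $V_{x,y}(z)$ among Kantor triple systems by the existence of a left unit with $2xee+exe=3x$. Kantor and Kamiya \cite[\S 3]{KK03}, excluding characteristic five as well, analyzed the bilinear consequences of \eqref{eq:J} and \eqref{eq:K} for an arbitrary left unit, and expressed the triple product through the binary product $xey$. Then Elduque, Kamiya and Okubo \cite[Theorem 2.9]{EKO} proved that, in characteristic not two or three, the left unital Kantor triple systems are those given by
\begin{equation}\label{eq:twist}
xyz=V_{x,\sigma(y)}(z),
\end{equation}
where $\sigma$ is an involutive automorphism of a structurable algebra. (See \cite{DMS} for a recent application.) As for small characteristic, Cunha and Elduque \cite[\S 3]{CE} have shown that structurable algebras still produce Kantor triple systems in characteristic three, while Barbier, De Medts and Smet \cite{BDMS} work over arbitrary rings by adding nonlinear operators to the structure.

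Our purpose is to find out exactly how far the two hypotheses in \cite[Theorem 2.9]{EKO}, the restriction on the characteristic and the identity \eqref{eq:K}, can be removed.

First, that theorem will be proved over every ring in which $3$ is invertible, and hence in characteristic two (Theorem \ref{th:main}). The earlier arguments split $U$ into the eigenspaces of $x\mapsto xee$ for the eigenvalues $1$ and $3$, and use Faulkner's lemma. Neither tool is available here. Instead, the difference between the two sides of \eqref{eq:twist} is computed over any ring: after a normalization it is a symmetric trilinear map annihilated by $3$. This gives a criterion for \eqref{eq:twist} with no assumption on $\Phi$ (Theorem \ref{th:criterion}). The obstruction does occur, in simple systems of every finite dimension $\geq 3$ in characteristic three, so the condition on $\Phi$ is necessary too (Corollary \ref{co:iff}). We do not classify the systems that fail the criterion.

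Second, \eqref{eq:K} will be replaced by the assumption that $U$ has finite order $n$, that is, that it comes from a $(2n+1)$-graded Lie algebra. Over a field of characteristic $p$, the analogue of $\sigma$ exists for all these systems if and only if
\begin{equation}\label{eq:range}
p=0,\qquad\text{or}\qquad 2p>3n+1,\qquad\text{or}\qquad p=2\ \text{and}\ n\leq 2
\end{equation}
(Theorem \ref{th:order}). In this range the systems correspond again to binary algebras with an involutive automorphism (Corollary \ref{co:order}). Note that \eqref{eq:range} allows primes smaller than $2n$, for which the $\mathfrak{sl}_2$-modules involved need not be completely reducible.

No finiteness assumption is made on modules or vector spaces. An automorphism $\sigma$ is called involutive if $\sigma^2=\id$.

\section{Left unital Kantor triple systems over commutative rings}

Given a generalized Jordan triple system $U$ with left unit $e$, write
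\[
T_x=L(x,e),\qquad x\circ y=xey,\qquad \rho x=xee,\qquad \mu x=exe.
\]
Linear maps bind more tightly than products, so $\rho x\circ y$ means $(\rho x)\circ y$. The first lemma collects known identities (compare \cite[\S 3]{KK03} and \cite[Lemma 2.3]{EKO}).

\begin{lemma}\label{le:J}
For any $u,v,x,y\in U$,
\begin{gather}
\rho(xye)=\mu(yxe),\quad L(e,\mu x)=T_{\rho x},\quad \rho^2=\mu^2,\quad \rho\mu=\mu\rho,\label{eq:J1}\\
L(x,\mu y)=T_{y\circ x}+[T_x,T_y],\label{eq:J2}\\
L(\rho x,y)=[T_x,L(e,y)]+L(e,exy),\label{eq:J3}\\
L(x,y)K(u,v)+K(u,v)L(y,x)=K(xyu,v)+K(u,xyv).\label{eq:J4}
\end{gather}
\end{lemma}
\begin{proof}
Since $[L(x,y),L(e,e)]=0$, we have $L(xye,e)=L(e,yxe)$. Setting $x$ or $y$ equal to $e$, and evaluating at $e$, gives \eqref{eq:J1}. Equations \eqref{eq:J2} and \eqref{eq:J3} are \eqref{eq:J} for $[T_y,T_x]$ and $[T_x,L(e,y)]$. For \eqref{eq:J4}, expand $xy(uzv)-xy(vzu)$ by \eqref{eq:J}.
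\end{proof}

If $\sigma$ is an involutive automorphism of $U$, the \emph{twisted product} $x\sigma(y)z$ has operators $L(x,\sigma y)$ and $K(x,y)\sigma$. Substitution shows that it inherits each of \eqref{eq:J} and \eqref{eq:K} from $U$, and that $\sigma$ is an automorphism of it (as in \cite[Lemma 2.7]{EKO}). If $\sigma e=e$, then $e$ remains a left unit, and $\circ$ and $\rho$ do not change.

For the rest of this section and the next, $U$ is a Kantor triple system with left unit $e$, and
\[
\nu=\rho-\id,\qquad \bar x=x-\nu x=2x-xee,\qquad K_x=K(x,e).
\]
Then $K_xe=\nu x$, and \eqref{eq:K} gives $K_{\nu x}=2K_x$. Hence
\begin{equation}\label{eq:nu}
\nu^2=2\nu,\quad \bar{\bar x}=x,\quad \overline{\nu x}=\nu\bar x=-\nu x,\quad K_{\bar x}=-K_x,\quad \rho(4\,\id-\rho)=3\,\id.
\end{equation}

\begin{lemma}\label{le:K}
For any $x,y\in U$,
\begin{align}
K_{K_xy}&=K_xT_y+L(e,y)K_x,\label{eq:K1}\\
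K(\nu x,y)&=K_xL(e,y)+T_yK_x,\label{eq:K2}\\
K_{x\circ y}&=K(\nu x,y)+K(x,\bar y).\label{eq:K3}
\end{align}
\end{lemma}
\begin{proof}
The first two are instances of \eqref{eq:K}. By \eqref{eq:J4} and \eqref{eq:K2},
\[
K_{x\circ y}+K(y,\rho x)=T_xK_y+K_yL(e,x)=K(\nu y,x).
\]
Thus $K_{x\circ y}=K(x+\nu x,y)-K(x,\nu y)$, which is \eqref{eq:K3}.
\end{proof}

Some operators on bilinear maps $\beta:U\times U\to U$ will be useful. Let $c_1,c_2,c_3$ act by applying $\rho$ to the first argument, the second argument and the value of $\beta$, respectively. Define $\eps_1,\eps_2,\eps_3$ in the same way from $x\mapsto\bar x$. If $\rho$ is invertible, then so is $\mu$, and by \eqref{eq:J1} the map $\tau=\mu^{-1}\rho$ satisfies $\tau^2=\id$ and $L(e,\tau x)=T_x$. In this case put
\[
(W\beta)(x,y)=\tau\beta(\tau x,\tau y).
\]
All these operators commute. The map $x\mapsto\tau\bar x$ is an automorphism of the product $\beta$ if and only if $W\beta=\eps_1\eps_2\eps_3\beta$.

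\begin{proposition}\label{pr:sigma}
If $3$ is invertible in $\Phi$, then $\rho$ and $\mu$ are invertible, and $\sigma=\mu^{-1}(3\,\id-2\rho)$ is an involutive automorphism of $U$ with $\sigma e=e$ and $L(e,\sigma x)=T_{\bar x}$.
\end{proposition}
\begin{proof}
By \eqref{eq:nu}, $\rho$ is invertible and $\sigma x=\tau\bar x$. Only the automorphism property needs proof. As $\sigma$ commutes with $\mu$, \eqref{eq:J2} reduces it to the same property for $\circ$.

Expanding $ey(exe)$ by \eqref{eq:J} gives $\mu(y\circ x)=(\mu y)xe+ex(\mu y)-ey(\mu x)$. Replace $x,y$ by $\tau x,\tau y$, and compute the term $(\rho y)(\tau x)e=L(\rho y,\mu\rho^{-1}x)e$ by \eqref{eq:J2}:
\[
\mu(\tau y\circ\tau x)=\rho(\rho^{-1}x\circ\rho y)-\rho^{-1}x\circ\rho^2y+x\circ\rho y+\rho y\circ x-y\circ\rho x.
\]
With $m(x,y)=x\circ y$ and $m'(x,y)=y\circ x$, this reads
\[
c_1c_3Wm'=c_2(c_1-c_2+c_3)m+c_1(c_2-c_1)m'.
\]
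Since $c_i=2-\eps_i$, the required equality $Wm'=\eps_1\eps_2\eps_3m'$ is equivalent to
\begin{equation}\label{eq:check}
c_1\eps_1\eps_2(2\eps_3-1)m'=c_2(c_1-c_2+2-\eps_3)m+c_1(c_2-c_1)m'.
\end{equation}
Evaluating \eqref{eq:K3} at $e$, and then interchanging $x$ and $y$, we obtain
\[
\eps_3m=m-(1-\eps_1+\eps_2)(m-m'),\qquad
\eps_3m'=m'+(1+\eps_1-\eps_2)(m-m').
\]
Use these to eliminate $\eps_3$. Each side of \eqref{eq:check} becomes a formal combination of $m$ and $m'$ with coefficients in $\bZ[\eps_1,\eps_2]/(\eps_1^2-1,\eps_2^2-1)$. An element of this ring is determined by its four integer values at $\eps_1,\eps_2=\pm1$, and both sides take the following values:
\[
\begin{array}{c|cccc}
(\eps_1,\eps_2)&(1,1)&(-1,-1)&(1,-1)&(-1,1)\\ \hline
&2m-m'&6m-3m'&-6m+5m'&6m-9m'
\end{array}
\]
So the coefficients agree over $\bZ$, and \eqref{eq:check} holds over $\Phi$.
\end{proof}

After twisting by $\sigma$, the left unit satisfies
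\begin{equation}\label{eq:N}
L(e,x)=T_{\bar x}\qquad\text{for any }x\in U.
\end{equation}
We now study this condition over an \emph{arbitrary} ring $\Phi$. It implies $\mu x=\rho\bar x=2\bar x-x$ and $xye=K_xy+\bar y\circ x$. Define
\[
x\cdot y=x\circ y+\overline{K_x\bar y}.
\]

\begin{lemma}\label{le:binary}
If \eqref{eq:N} holds, then $(U,\cdot,\bar{\ })$ is an algebra with involution and unity $e$, and
\[
T_xy=x\cdot y+y\cdot\nu x,\qquad xye=V_{x,y}(e),\qquad K(x,y)z=(x\cdot\bar y-y\cdot\bar x)\cdot z.
\]
\end{lemma}
\begin{proof}
We have $e\cdot y=y$ because $K_e=0$, and $x\cdot e=\rho x-\nu x=x$. Comparing \eqref{eq:K1} with \eqref{eq:K2}, and then using \eqref{eq:K3} and $K_{\bar w}=-K_w$, we get
\begin{equation}\label{eq:Kprod}
K_{K_x\bar y}=K(\nu x,y),\qquad K_{x\cdot y}=K(x,\bar y).
\end{equation}
The first of these and \eqref{eq:K2}, evaluated at $e$, give
\[
\nu(K_x\bar y)=\nu x\circ y-y\circ\nu x,\qquad \nu x\circ y-2y\circ\nu x=K_x(2\bar y-y).
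\]
Therefore
\begin{equation}\label{eq:Kleft}
\nu x\cdot y=\nu x\circ y+2K_x\bar y-2\nu(K_x\bar y)=K_xy.
\end{equation}

Next, \eqref{eq:Kprod} and \eqref{eq:K3} show that $K_{xye}=K(x,y)-2K(\bar x,\bar y)$, which is skew-symmetric in $x,y$. Evaluating at $e$, we see that $\nu$ annihilates $xye-\overline{yxe}$. So does $\rho$, by \eqref{eq:J1}. As $\rho-\nu=\id$, it follows that $\overline{yxe}=xye$. Also, \eqref{eq:K3} gives $K_{x\circ y+\bar x\circ\bar y}=K(x,y)+K(\bar x,\bar y)$, which at $e$ yields
\[
\overline{x\circ y}+\overline{\bar x\circ\bar y}=y\circ x+\bar y\circ\bar x.
\]
Since $K_{\bar y}x=\bar yxe-\bar x\circ\bar y$, these two facts imply
\[
\bar y\cdot\bar x=\bar y\circ\bar x+x\bar ye-\overline{\bar x\circ\bar y}
=K_x\bar y+\overline{x\circ y}=\overline{x\cdot y}.
\]
Now $x\circ y=x\cdot y-\overline{\nu x\cdot\bar y}=x\cdot y+y\cdot\nu x$. The other two formulas follow from \eqref{eq:Kleft}, together with $xye=K_xy+\bar y\circ x$ and $K(x,y)=K_{x\cdot\bar y}$.
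\end{proof}

The failure of \eqref{eq:skewalt} is measured by
\[
\Delta(x,y,z)=(\nu x,y,z)+(y,\nu x,z).
\]
In the next two proofs the dot in binary products is omitted. Recall that $\overline{(x,y,z)}=-(\bar z,\bar y,\bar x)$.

\begin{lemma}\label{le:Delta}
If \eqref{eq:N} holds, then $\Delta$ is symmetric in its three arguments and $3\Delta=0$. Applying $\nu$ to an argument multiplies $\Delta$ by $2$, and applying the involution to an argument changes its sign. Moreover,
\begin{align}
(\nu x,\nu y,z)+(\nu x,z,\nu y)&=\Delta(x,y,z),\label{eq:D1}\\
(z,\nu x,y)+(z,y,\nu x)&=2\Delta(x,y,z).\label{eq:D2}
\end{align}
\end{lemma}
\begin{proof}
Put $s=\nu x$ and $t=\nu y$. By Lemma \ref{le:binary}, equation \eqref{eq:K1} evaluated at $z$ is
\[
(sy+\bar ys)z=s(yz+zt)+\bar y(sz)-(sz)t,
\]
that is, $(s,y,z)+(\bar y,s,z)+(s,z,t)=0$. Replacing $y$ by $\bar y$ gives \eqref{eq:D1}. Hence $\nu$ doubles $\Delta$, and the involution changes its sign, in each of the first two arguments. Applying the involution to \eqref{eq:D1},
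\[
\overline{\Delta(x,y,z)}=-(\bar z,t,s)-(t,\bar z,s)=-\Delta(y,\bar z,s)=\Delta(y,z,\nu x).
\]
This shows that the third argument behaves in the same way. Thus $\overline{\Delta(x,y,z)}=2\Delta(y,z,x)$, and so $\Delta(x,y,z)=4\Delta(z,x,y)$.

Now $2\Delta(x,y,z)=\Delta(x,\nu y,z)$ is symmetric in $x,y$ by definition, and $2\Delta(x,y,z)=\Delta(x,y,\nu z)$ is symmetric in $y,z$ by \eqref{eq:D1}. So $2\Delta$ is symmetric, whence $\Delta=4\Delta$ is symmetric too. Finally, the left side of \eqref{eq:D2} is $\overline{\Delta(x,\bar y,\bar z)}$.
\end{proof}

\begin{proposition}\label{pr:formula}
Over any ring $\Phi$, condition \eqref{eq:N} implies
\[
L(x,y)z=V_{x,y}(z)-\Delta(x,y,z).
\]
In particular, $(U,\cdot,\bar{\ })$ is structurable if and only if $\Delta=0$.
\end{proposition}
\begin{proof}
Let $R(x,y,z)=L(x,y)z-V_{x,y}(z)+\Delta(x,y,z)$. Since $V_{x,y}(z)-V_{z,y}(x)=(x\bar z-z\bar x)y=K(x,z)y$, the map $R$ is symmetric in its first and third arguments.

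We show first that $R(y,x,\nu z)=0$. In any unital algebra with involution, expansion gives, for $r=z-\bar z$,
\begin{multline}\label{eq:expand}
(rx)\bar y+y(\bar xr)-rV_{x,y}(e)-V_{y,x}(r)\\
=(r,x,\bar y)+(r,\bar y,x)-(r,\bar x,y)-(y,\bar x,r).
\end{multline}
Evaluate the identity $K(K_zx,y)=K_zL(x,y)+L(y,x)K_z$ at $e$. It shows that the left side of \eqref{eq:expand} is $L(y,x)r-V_{y,x}(r)$. By \eqref{eq:D2} and the definition of $\Delta$, we have $(y,\bar x,r)=(r,y,\bar x)-\Delta(x,y,z)$. So the right side is
\[
(r,\nu x,y)+(r,y,\nu x)-(r,\nu y,x)-(r,x,\nu y)+\Delta(x,y,z),
\]
which equals $\Delta(x,y,z)$ by \eqref{eq:D1}. Hence $R(y,x,\nu z)=3\Delta(x,y,z)=0$.

It follows that $\Theta(x,y,z):=R(x,\bar y,z)$ equals $R(\rho x,\bar y,z)$. Since $\Delta(\rho x,\bar y,z)=3\Delta(x,\bar y,z)=0$, equation \eqref{eq:J3} gives
\[
\Theta(x,y,z)=[T_x,T_y]z+T_wz-V_{\rho x,\bar y}(z),\qquad w=\overline{\bar x\circ\bar y}.
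\]
With $s=\nu x$ and $t=\nu y$ we have $w=yx+sy$, and
\begin{align*}
[T_x,T_y]z&=x(yz+zt)+(yz+zt)s-y(xz+zs)-(xz+zs)t,\\
T_wz&=(yx+sy)z+z(yx+sy-\bar x\bar y+\bar ys),\\
V_{\rho x,\bar y}(z)&=(xy+sy)z+(zy)(x+s)-(z\bar x-zs)\bar y.
\end{align*}
Collecting terms,
\begin{align*}
\Theta(x,y,z)={}&(y,x,z)-(x,y,z)-(z,y,x)+(z,\bar x,\bar y)\\
&+(y,z,s)-(x,z,t)-(z,\bar y,s)-(z,s,y).
\end{align*}
Here $(z,\bar x,\bar y)=(z,x,y)-(z,x,t)-(z,s,\bar y)$. Besides, \eqref{eq:D2} shows that $(z,s,\bar y)+(z,\bar y,s)+(z,s,y)=-(z,y,s)$. Therefore
\begin{align*}
\Theta(x,y,z)={}&(y,x,z)-(x,y,z)+(z,x,y)-(z,y,x)\\
&+(y,z,\nu x)+(z,y,\nu x)-(x,z,\nu y)-(z,x,\nu y).
\end{align*}
This expression is skew-symmetric in $x,y$, and its cyclic sum vanishes. But $\Theta$ is also symmetric in $x,z$. Thus $\Theta(z,x,y)=\Theta(y,x,z)=-\Theta(x,y,z)$, so two terms of the cyclic sum cancel and the third is zero. We conclude that $R=0$.
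\end{proof}

In particular, Faulkner's lemma only requires the absence of $3$-torsion.

\begin{corollary}
Assume that $U$ has no $3$-torsion and that $2xee+exe=3x$ for any $x$. Then $(U,\cdot,\bar{\ })$ is structurable and $xyz=V_{x,y}(z)$.
\end{corollary}
\begin{proof}
We have $\mu\bar x=\rho x$, so $L(e,\rho x)=T_{\rho\bar x}$ by \eqref{eq:J1}. Replacing $x$ by $4x-\rho x$ gives $3L(e,x)=3T_{\bar x}$. Hence \eqref{eq:N} holds, and $\Delta=0$.
\end{proof}

The first of our main results is now at hand.

\begin{theorem}\label{th:main}
Assume that $3$ is invertible in $\Phi$, and let $U$ be a Kantor triple system with left unit $e$. There is a unique pair, formed by a structurable algebra $(U,\cdot,\bar{\ })$ with unity $e$ and an involutive automorphism $\sigma$ of it, such that $xyz=V_{x,\sigma(y)}(z)$. It is given by
\begin{equation}\label{eq:recover}
\sigma=\mu^{-1}(3\,\id-2\rho),\quad \bar x=2x-xee,\quad x\cdot y=\bar xey-\bar x\sigma(\bar y)e+yex.
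\end{equation}

Conversely, over any ring, a structurable algebra with an involutive automorphism $\sigma$ is a Kantor triple system with left unit $1$ under \eqref{eq:twist}.
\end{theorem}
\begin{proof}
Twist $U$ by the automorphism $\sigma$ in Proposition \ref{pr:sigma}. The twisted system satisfies \eqref{eq:N}, and $\Delta=0$ by Lemma \ref{le:Delta}. Proposition \ref{pr:formula} gives a structurable algebra with $x\sigma(y)z=V_{x,y}(z)$. Its operations are defined by $e$ and the twisted product, so $\sigma$ preserves them.

For any pair as in the statement, the definition of $V$ gives $\rho x=2x-\bar x$, $\mu=(3\,\id-2\rho)\sigma$, and $V_{\bar x,e}(y)-V_{\bar x,\bar y}(e)+V_{y,e}(x)=x\cdot y$. This proves \eqref{eq:recover} and the uniqueness.

For the converse we may assume $\sigma=\id$, and only \eqref{eq:K} has to be checked. The operator $K(u,v)$ is the left multiplication by $r=z-\bar z$, where $z=u\cdot\bar v$. By \eqref{eq:J4}, both sides of \eqref{eq:K} are left multiplications, so it is enough to compare them at $1$. There their difference is \eqref{eq:expand}. Now \eqref{eq:skewalt} and its image under the involution give $(s,x,y)=-(x,s,y)=(x,y,s)$ for any $s$ of the form $w-\bar w$. Hence \eqref{eq:D1} and \eqref{eq:D2} hold with $\Delta=0$, and the computation after \eqref{eq:expand} shows that the difference is zero.
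\end{proof}

\section{The obstruction in characteristic three}

With no hypothesis on the scalars, the following criterion remains.

\begin{theorem}\label{th:criterion}
Let $U$ be a Kantor triple system with left unit $e$ over any ring $\Phi$. Then $U$ is given by \eqref{eq:twist}, for a structurable algebra with unity $e$ and an involutive automorphism, if and only if $U$ has an involutive automorphism $\sigma$ with $\sigma e=e$ such that, for any $x,y\in U$,
\begin{gather*}
L(e,\sigma x)=L(2x-xee,e),\\
L(x,\sigma y)+L(y,\sigma x)=L\bigl(x\sigma(y)e+y\sigma(x)e,\,e\bigr).
\end{gather*}
\end{theorem}
\begin{proof}
By twisting we may take $\sigma=\id$. In any algebra with involution and unity $e$ we have $V_{e,x}=V_{\bar x,e}$ and $V_{x,y}+V_{y,x}=V_{h,e}$, where $h=x\cdot\bar y+y\cdot\bar x=V_{x,y}(e)+V_{y,x}(e)$. So the conditions are necessary.

Conversely, the first condition is \eqref{eq:N}. By Lemma \ref{le:binary} and Proposition \ref{pr:formula}, the second one then says that $2\Delta=0$. As $3\Delta=0$, we get $\Delta=0$.
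\end{proof}

Examples come from graded Lie algebras. Let $\frg=\bigoplus_{d\in\bZ}\frg_d$ have an involutive automorphism $\theta$ with $\theta\frg_d=\frg_{-d}$. Then $\frg_1$ is a generalized Jordan triple system under
\begin{equation}\label{eq:Lie}
xyz=[[x,\theta y],z],
\end{equation}
and it is a Kantor triple system if $\frg_d=0$ for $|d|>2$. The verification, for which see \cite[\S 4]{EKO}, uses only the Jacobi identity and is valid in any characteristic.

\begin{example}\label{ex:simple}
Let $\bF$ be a field of characteristic three, and let $r\geq2$. Give the summands of $\bF^r\oplus\bF\oplus\bF$ the degrees $0,1,2$. This grades $\frg=\mathfrak{gl}_{r+2}(\bF)$, and we take $\theta x=-x^{t}$. The resulting Kantor triple system is $U=\bF\oplus\bF^r$, with
\[
(\alpha,a)(\beta,b)(\gamma,c)=\bigl(\alpha\beta\gamma+\gamma(a|b),\ \alpha\beta c-(a|b)c-(c|b)a\bigr),
\]
where $(\,|\,)$ is the standard bilinear form. The element $e=(1,0)$ is a left unit. Both $\rho$ and $\mu$ are the projection onto $\bF e$, so even Faulkner's condition $2\rho+\mu=3\,\id$ holds. Any ideal is invariant under $\rho$, and $(0,a)(0,b)e=(a|b)e$. So any nonzero ideal contains $e$, and $U$ is simple.

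We claim that $U$ is not of the form \eqref{eq:twist}, \emph{whichever element is taken as the unity}. We have
\[
K\bigl((\alpha,a),(\gamma,c)\bigr)(\beta,b)=\bigl((d|b),-\beta d\bigr),\qquad d=\gamma a-\alpha c.
\]
Thus the span of the $K$ operators has dimension $r$ and consists of maps of rank at most $2$. If \eqref{eq:twist} held, this span would consist of the maps $z\mapsto s\cdot\sigma z$, with $s$ in the space $S$ of skew-symmetric elements. Then $\dim S=r$, and the symmetric elements are the multiples of $1$. For $s\in S$, \eqref{eq:skewalt} gives $s\cdot(s\cdot z)=(s\cdot s)\cdot z$. Multiplication by $s$ is not invertible, because $2<r+1$, so the scalar $s\cdot s$ is zero. Hence $\overline{s\cdot t}=t\cdot s=-s\cdot t$ for $s,t\in S$. So $S$ is an ideal of the algebra, invariant under $\sigma$ and the involution, and this contradicts the simplicity of $U$. \qed
\end{example}

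\begin{corollary}\label{co:iff}
All left unital Kantor triple systems over $\Phi$ are obtained by \eqref{eq:twist} from structurable algebras with an involutive automorphism if and only if $3$ is invertible in $\Phi$.
\end{corollary}
\begin{proof}
Theorem \ref{th:main} gives one implication. If $3$ is not invertible, then $\Phi$ has a residue field $\bF$ of characteristic three. Any $\Phi$-multilinear operation on an $\bF$-vector space is $\bF$-multilinear, so Example \ref{ex:simple} applies.
\end{proof}

\section{Left unital generalized Jordan triple systems of finite order}

In this section the scalars form a field $\bF$ of characteristic $p\geq0$, and $n\geq1$.

\begin{definition}[compare \cite{Kantor72}]
A generalized Jordan triple system has \emph{order at most $n$} if it is given by \eqref{eq:Lie}, for a pair $(\frg,\theta)$ with $\frg_d=0$ for $|d|>n$.
\end{definition}

Twisting by an involutive automorphism $\sigma$ preserves this property. To see it, reverse the grading of the second summand of $\frg\oplus\frg$, and take the subalgebra generated by the elements $(x,\theta\sigma x)$ and $(\theta\sigma x,x)$, $x\in\frg_1$, with the exchange automorphism.

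Let $U=\frg_1$ have order at most $n$ and left unit $e$. Put $E=\ad e$ and $F=\ad\theta e$. Passing to the subalgebra generated by $\frg_{\pm1}$ if necessary, we assume that $[E,F]$ acts on $\frg_d$ as the scalar $d$. Consider the integers $t_d=d(d+1)/2=t_{-d-1}$, and the Casimir operator
\[
C=FE+t_d=EF+t_{d-1}\qquad\text{on }\frg_d.
\]
It commutes with $E$, $F$ and $\theta$. On $U$ we have $\rho=EF=C$ and $\mu=-E^2\theta$. Since $F^nE^nU=0$,
\begin{equation}\label{eq:minpol}
(\rho-t_1)(\rho-t_2)\cdots(\rho-t_n)=0.
\end{equation}
(For the Peirce decomposition of systems of finite order, see \cite{KR07}.)

Suppose that $p=0$ or $2p>3n+1$. In the second case $p\geq n+2$. So $t_1,\dots,t_n$ are nonzero in $\bF$, and $\rho$ is invertible. If $t_j=t_k$ in $\bF$ with $1\leq j<k\leq n$, then $j+k+1=p$, and $j$ and $k$ have the same parity. We may therefore define
\begin{equation}\label{eq:bar}
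\bar x=(-1)^{j+1}x\quad\text{on the generalized eigenspace of $\rho$ for $t_j$.}
\end{equation}
This map is a polynomial in $\rho$, and it is $2\,\id-\rho$ if $n\leq2$. The operators $c_i$, $\eps_i$, $\tau$ and $W$ are defined as in Section 2.

The next construction only needs $\rho$ to be invertible. For $x\in U$ and $a\geq0$ put
\[
x_0=F\rho^{-1}x,\qquad x_a=E^ax_0,\qquad x_{-a}=F^ax_0,
\]
so that $x_1=x$. Let $\pi:\frg\to U$ be $EF^d$ on $\frg_d$ and $E^{d+1}$ on $\frg_{-d}$, for $d\geq0$. Define bilinear maps on $U$ by
\[
\beta_{a,b}(x,y)=\pi[x_a,y_b]\qquad(a,b\in\bZ).
\]
They vanish unless $|a|,|b|,|a+b|\leq n$. Let $\alpha_a(t)$ be the polynomial $1$ for $a\geq0$, and $t-t_a$ for $a<0$.

\begin{lemma}\label{le:beta}
If $\rho$ is invertible, then
\begin{gather}
\rho(x\circ y)=-\beta_{0,1}(\rho x,y),\qquad W\beta_{a,b}=-\beta_{-a,-b},\label{eq:beta1}\\
\alpha_{-a-b-1}(c_3)\beta_{a,b}=\alpha_a(c_1)\beta_{a+1,b}+\alpha_b(c_2)\beta_{a,b+1}.\label{eq:beta2}
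\end{gather}
\end{lemma}
\begin{proof}
The first formula follows from $x\circ y=-[Fx,y]$. For $x=\rho^2u$ we have
\[
(\tau x)_0=F\mu u=-FE^2\theta u=-CE\theta u=-\theta x_0,
\]
so $(\tau x)_a=-\theta x_{-a}$ for any $a$. For $z\in\frg_0$ we have $\mu Ez=-E^2F\theta z=-\rho E\theta z$, so $\tau\pi=-\pi\theta$. These two facts give the second formula.

Finally, $Ex_a=(\alpha_a(\rho)x)_{a+1}$, and $\pi E=\alpha_{-d-1}(\rho)\pi$ on $\frg_d$. Now apply $\pi$ to $E[x_a,y_b]=[Ex_a,y_b]+[x_a,Ey_b]$.
\end{proof}

Let $\frs$ be the graded Lie algebra with basis $e,h,f$, of degrees $1,0,-1$, and with $[e,f]=h$, $[h,e]=e$, $[h,f]=-f$. In all the graded $\frs$-modules below, $h$ acts by the degree, and $E,F$ denote the actions of $e,f$.

For $p\neq2$, and $k<p$ if $p>0$, let $M_k$ be the space of homogeneous polynomials of degree $2k$ in $X,Y$. It is a graded $\frs$-module, with $E=X\partial_Y$, $F=\frac12Y\partial_X$ and $X^{k+a}Y^{k-a}$ in degree $a$. The Casimir operator acts on it as $t_k$. It has the basis
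\begin{equation}\label{eq:basis}
\begin{aligned}
v_a&=E^a(XY)^k=\frac{k!}{(k-a)!}X^{k+a}Y^{k-a},\\
v_{-a}&=F^a(XY)^k=\frac{k!}{2^a(k-a)!}X^{k-a}Y^{k+a},
\end{aligned}
\qquad 0\leq a\leq k.
\end{equation}
For a trilinear form $\varphi$ on three such modules, put $\varphi^\flat(v_a,v_b,v_c)=\varphi(v_{-a},v_{-b},v_{-c})$. The bound $2p>3n+1$ comes from the next lemma.

\begin{lemma}\label{le:forms}
Let $p=0$ or $2p>3n+1$, and let $1\leq k_1,k_2,k_3\leq n$. Any $\frs$-invariant trilinear form $\varphi$ on $M_{k_1}\times M_{k_2}\times M_{k_3}$ satisfies $\varphi^\flat=(-1)^{k_1+k_2+k_3}\varphi$.
\end{lemma}
\begin{proof}
We may assume that $\bF$ is algebraically closed and that $k_1\geq k_2$. The space $I$ of invariant forms is graded. Let $0\neq\varphi\in I$ be supported in total degree $d$. Invariance under $h$ gives $d=0$ in $\bF$. We claim that $d=0$ in $\bZ$.

Let $p>0$. The operator $E$ takes the monomial of degree $a$ in $M_{k_1}$ to $k_1-a$ times the next one, and $2k_1<2p$. So $M_{k_1}$ is generated under $E$ by its components of degrees $-k_1$ and $k_1-p+1$. Since
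\[
\varphi(Eu,v,w)=-\varphi(u,Ev,w)-\varphi(u,v,Ew),
\]
the form $\varphi(u,\cdot,\cdot)$ is nonzero for some $u$ in one of these components. Therefore
\[
d\leq\max(-k_1,\,k_1-p+1)+k_2+k_3\leq\max(n,\,3n-p+1)<p.
\]
The same argument with $F$ gives $d>-p$, and the claim follows.

The group $SL_2(\bF)$ acts by linear substitutions and normalizes the span of $E$, $F$ and $[E,F]$, so it acts on $I$. By the claim, the diagonal matrices act trivially. Their conjugates generate $SL_2(\bF)$, so the whole group acts trivially. Take $\gamma\in\bF$ with $\gamma^2=-\frac12$. By \eqref{eq:basis}, the substitution $X\mapsto\gamma Y$, $Y\mapsto-\gamma^{-1}X$ sends $v_a\in M_k$ to $(-1)^kv_{-a}$, and the result follows.
\end{proof}

\begin{proposition}\label{pr:order}
Let $p=0$ or $2p>3n+1$, and let $U$ have order at most $n$ and left unit $e$. Then $\sigma:x\mapsto\mu^{-1}\rho\bar x$ is an involutive automorphism of $U$, with $\sigma e=e$ and $L(e,\sigma x)=T_{\bar x}$.
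\end{proposition}
\begin{proof}
As in Proposition \ref{pr:sigma}, it is enough to show that $\sigma$ preserves $\circ$. Let $Q$ be the $\bF[c_1,c_2,c_3]$-module generated by the $\beta_{a,b}$. It is finite dimensional by \eqref{eq:minpol}. By \eqref{eq:beta1}, it contains $\circ$ and is invariant under $W$. We will show that the involutive operator $\eps_1\eps_2\eps_3W$ is the identity on $Q$.

Otherwise its eigenspace for $-1$ in the dual of $Q$ is nonzero, and contains a common eigenvector $\lambda$ of the $c_i$. Write the eigenvalues as $t_{k_i}$, with $1\leq k_i\leq n$ and each $k_i$ as large as possible. With $\kappa=k_1+k_2+k_3$, \eqref{eq:bar} gives $\lambda(W\beta)=(-1)^\kappa\lambda(\beta)$ for $\beta\in Q$.

Let $D_k$ be the graded $\frs$-module with basis $\{v_a:a\in\bZ\}$ and
\[
Ev_a=\alpha_a(t_k)v_{a+1},\qquad Fv_{-a}=\alpha_a(t_k)v_{-a-1}.
\]
Its quotient by the span of the $v_a$ with $|a|>k$ is $M_k$. Define a form on $D_{k_1}\times D_{k_2}\times D_{k_3}$, supported in total degree zero, by
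\[
\varphi(v_a,v_b,v_{-a-b})=(-1)^{a+b}\lambda(\beta_{a,b}).
\]
It is nonzero because the $\beta_{a,b}$ generate $Q$. By \eqref{eq:beta1}, $\varphi^\flat=-(-1)^\kappa\varphi$. It is invariant under $E$ by \eqref{eq:beta2}. Since $v_a\mapsto v_{-a}$ interchanges $E$ and $F$, it is invariant under $F$ too.

The kernel of $\varphi$ in the $i$th argument is a submodule containing the $v_a$ with $|a|>n$. For $k_i<a\leq n$, the elements $Fv_{a+1}$ and $Ev_{-a-1}$ are $t_{k_i}-t_a$ times $v_a$ and $v_{-a}$, and this scalar is nonzero by the choice of $k_i$. So the kernel contains all the $v_a$ with $|a|>k_i$. Thus $\varphi$ induces a nonzero invariant form on $M_{k_1}\times M_{k_2}\times M_{k_3}$, in contradiction with Lemma \ref{le:forms}.
\end{proof}

Outside the range \eqref{eq:range}, no other choice of the polynomial in \eqref{eq:bar} helps. Consider the following property of a left unital system:
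\begin{equation}\label{eq:P}
\begin{gathered}
\text{there are an involutive automorphism $\sigma$ and a polynomial $q$}\\
\text{with $\sigma e=e$ and $L(e,\sigma x)=L(q(\rho)x,e)$ for any $x$.}
\end{gathered}
\end{equation}
Evaluation at $e$ shows that it implies $\mu\sigma=\rho\,q(\rho)$.

Let $N$ be a graded Lie algebra that is a graded $\frs$-module, with $\frs$ acting by derivations. Let $\theta$ interchange $e$ and $f$ and send $h$ to $-h$. Let $\theta N$ be a copy of $N$ with the grading reversed and the action twisted by $\theta$. Then $\theta$ extends to $\frg=\frs\ltimes(N\oplus\theta N)$, where $[N,\theta N]=0$. By \eqref{eq:Lie} we get a system $U(N)=\frg_1$ with left unit $e$.

\begin{example}\label{ex:small}
Let $(p,k)$ be $(2,3)$ or $(3,2)$, so that $t_k=0$ in $\bF$. Let $N$ be abelian with basis $u_{-k},\dots,u_k$, where $u_a$ has degree $a$, and set
\[
Eu_a=u_{a+1},\qquad Fu_a=-t_{a-1}u_{a-1}\qquad(u_{\pm(k+1)}=0).
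\]
Then $U(N)$ has order at most $k$. The element $x=\theta u_{-1}$ satisfies $\rho x=0$ and $\mu x=-u_1\neq0$. If \eqref{eq:P} held, $\sigma$ would commute with $\rho$, and $\mu x=\rho\,q(\rho)\sigma x=0$. So \eqref{eq:P} fails. \qed
\end{example}

\begin{example}\label{ex:large}
Let $p\geq5$ and $k=\lceil(2p-1)/3\rceil$, so that $3\leq k\leq p-2$. Choose $k_1,k_2,k_3\in\{k-1,k\}$ with sum $2p-1$. We construct two invariant forms on $M_{k_1}\times M_{k_2}\times M_{k_3}$.

Over $\mathbb{Q}$ there is a nonzero invariant form, by the Clebsch--Gordan rule. Scale it so that its values on the bases \eqref{eq:basis} are coprime integers, and reduce modulo $p$. This gives $\varphi_0\neq0$, and $\varphi_0^\flat=-\varphi_0$ by Lemma \ref{le:forms} in characteristic zero. Next, let $\varphi_1(u,v,w)$ be the coefficient of $X^{2p-1}Y^{2p-1}$ in the product of the polynomials $u,v,w$. It is invariant, because $\partial_YY^{2p}=0=\partial_XX^{2p}$, and \eqref{eq:basis} shows that $\varphi_1^\flat=\varphi_1\neq0$.

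Put $\psi=\varphi_0+\varphi_1$ and $N=M_{k_1}\oplus M_{k_2}\oplus M_{k_3}^*$. Define $[u,v]=-[v,u]=\psi(u,v,\cdot)$ for $u$ and $v$ in the first and second summands, and let the other brackets be zero. Then $U(N)$ has order at most $k$, and $\rho$ is diagonalizable with nonzero eigenvalues $1,t_{k_1},t_{k_2},t_{k_3}$.

Suppose that \eqref{eq:P} holds. Then $\sigma=\tau q(\rho)$, and $\sigma^2=\id$ forces $\eta=q(t_{k_1})q(t_{k_2})q(t_{k_3})$ to be $\pm1$. Let $x$ and $y$ be the vectors $v_1$ of the first two summands of $N$, so that $x_a=v_a$ and $y_b=v_b$. As $\sigma$ preserves $\circ$ and commutes with $\rho$, it preserves $\beta_{0,1}$ and $\beta_{1,0}$. By \eqref{eq:beta1},
\[
\beta_{-a,-b}(x,y)=-\eta\,\beta_{a,b}(x,y)\qquad\text{for }(a,b)=(0,1),\,(1,0).
\]
For $a+b=\pm1$, the value of $\beta_{a,b}(x,y)\in M_{k_3}^*$ at $v_{-1}$ is $t_{k_3}\psi(v_a,v_b,v_{-a-b})$. So, with $\chi=\psi^\flat+\eta\psi$, the space
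\[
Z=\{z\in(M_{k_1}\otimes M_{k_2})_1:\chi(z,v_{-1})=0\}
\]
contains $z_0$ and $z_1$, where $z_a=v_a\otimes v_{1-a}$. It is invariant under $EF$, since $\chi$ is invariant and $FEv_{-1}=t_{k_3}v_{-1}$. Now $EFz_a$ is a combination of $z_{a-1},z_a,z_{a+1}$. The coefficient of $z_{a+1}$ is $1$ for $a\geq1$, and that of $z_{a-1}$ is $1$ for $a\leq0$. Hence $Z$ contains every $z_a$. As $\chi$ is supported in total degree zero and $v_{-1}$ generates $M_{k_3}$, we get $\chi=0$. But $\chi$ is $2\varphi_1$ or $-2\varphi_0$. So \eqref{eq:P} fails. \qed
\end{example}

For $p=2$ and $n\leq2$ we keep the definition $\bar x=2x-\rho x$. Our second main result follows.

\begin{theorem}\label{th:order}
Let $\bF$ be a field of characteristic $p$, and let $n\geq1$. Every generalized Jordan triple system over $\bF$ of order at most $n$ with a left unit $e$ satisfies \eqref{eq:P} if and only if $p=0$, or $2p>3n+1$, or $p=2$ and $n\leq2$.

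In these cases $\rho$ and $\mu$ are invertible, one may take $\sigma x=\mu^{-1}\rho\bar x$, and
\begin{equation}\label{eq:general}
xyz=(y'\circ x)\circ z+x\circ(y'\circ z)-y'\circ(x\circ z),\qquad y'=\rho^{-1}\sigma\bar y.
\end{equation}
\end{theorem}
\begin{proof}
The condition is sufficient by Proposition \ref{pr:order} and, for $p=2$, by Proposition \ref{pr:sigma}. Since $y'=\mu^{-1}y$, formula \eqref{eq:general} is \eqref{eq:J2}. If the condition fails, then $p=2$ and $n\geq3$, or $p=3$ and $n\geq2$, or $p\geq5$ and $3n\geq2p-1$. Examples \ref{ex:small} and \ref{ex:large} cover these cases.
\end{proof}

Structurable algebras are defined by asking a certain triple product to satisfy \eqref{eq:J}. The same can be done in any order, in the spirit of Kantor's conservative algebras \cite{Kantor72}. Assume \eqref{eq:range}, and let $(A,\circ)$ be an algebra with a left unit $e$ such that $\rho:x\mapsto x\circ e$ satisfies \eqref{eq:minpol}. Then $\rho^{-1}$ and $\bar x$ are defined. The left unit is unique, because $\rho$ maps any left unit to $e$. Call $A$ \emph{$n$-admissible} if \eqref{eq:general}, with $\sigma=\id$, defines a generalized Jordan triple system of order at most $n$.

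\begin{corollary}\label{co:order}
Assume \eqref{eq:range}. Formula \eqref{eq:general} gives a bijection between the $n$-admissible algebras with an involutive automorphism $\sigma$, and the generalized Jordan triple systems of order at most $n$ with a distinguished left unit.
\end{corollary}
\begin{proof}
Given $(A,\circ)$ and $\sigma$, the automorphism $\sigma$ fixes $e$ and commutes with $\rho$. So \eqref{eq:general} is a twist of a system of order at most $n$. It satisfies $xez=x\circ z$ and $exe=\rho\sigma\bar x$. Hence $e$ is a left unit, and the system together with $e$ determines $\circ$ and $\sigma$.

Conversely, given a system with a left unit, Theorem \ref{th:order} provides $\sigma$. Twisting by $\sigma$ shows that $(U,\circ)$ is $n$-admissible.
\end{proof}

By Theorem \ref{th:main}, a $2$-admissible algebra is a structurable algebra with the modified product $x\circ y=x\cdot y+y\cdot(x-\bar x)$, and \eqref{eq:general} is then \eqref{eq:twist}.

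\end{document}
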